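\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\En}{\mathcal E}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Semi-delocalization on the Complete Graph]
{Semi-delocalization on the Complete Graph through a Poisson Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Resonances can produce eigenfunctions which are spread out in $\ell^1$ while
remaining concentrated in $\ell^2$. Aizenman, Shamis and Warzel proved that the
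random Schr\"odinger operator on the complete graph has bands of such states,
with \v{S}eba eigenvalue statistics. We give a short, self-contained proof of
their theorem. The potential values are coupled to a Poisson process, and the
error is controlled by the mean of the secular function at one complex point.
No separate analysis of the distant poles is needed. The argument also covers
the critical disorder strength $\lambda=\sqrt2$.
\end{abstract}

\maketitle

\section{The complete graph with a random potential}

\subsection{The operator and its resonant bands}

For $M\ge2$ and a fixed $\lambda>0$, consider on $\ell^2(\{1,\dots,M\})$ the
operator
\begin{equation}\label{eq:H}
H_M=-|\varphi_0\rangle\langle\varphi_0|+\kappa_MV,\qquad
\varphi_0=\frac{(1,\dots,1)}{\sqrt M},\qquad
\kappa_M=\frac{\lambda}{\sqrt{2\ln M}} .
\end{equation}
Here $V$ is multiplication by independent variables $V(1),\dots,V(M)$, each of
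density $\varrho(v)=e^{-v^2/2}/\sqrt{2\pi}$.

The rank-one term has the eigenvalues $0$ and $-1$. Aizenman, Shamis and Warzel
\cite{ASW} showed that a narrow band of resonant states forms near $0$ for every
$\lambda$, and near $-1$ if $\lambda>\sqrt2$. In these bands the rescaled
eigenvalues converge to a \v{S}eba process. The eigenfunctions are
\emph{semi-delocalized}: the ratio $\|\psi\|_2/\|\psi\|_\infty$ stays away from
both $1$ and $\infty$, whereas $\|\psi\|_1/\|\psi\|_\infty$ diverges.

This is the main theorem of that paper \cite[Theorem~6.1]{ASW}. All of its
assertions are proved anew below (Theorem~\ref{thm:main}). The same argument
includes the endpoint $\lambda=\sqrt2$ and shows that the eigenfunctions
themselves converge in $\ell^2$.

\subsection{The route to the scaling limit}

The rescaled eigenvalues are the zeros of a rational function $G_M$, whose poles
are the rescaled potential values (Section~\ref{sec:micro}). The limit is
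described in the same way, with Poisson distributed poles
(Section~\ref{sec:seba}). The difficulty is that a pole at $v$ contributes about
$1/v$, which is not summable. Local convergence of the poles therefore does not
determine the limit of the zeros.

We control all the poles at once by evaluating $G_M$ at $z=i$. There a pole at
$t$ contributes $g(t)$, where
\begin{equation}\label{eq:ward}
g(t):=\frac1{t-i},\qquad w(t):=\frac1{1+t^2}=|g(t)|^2=\Im g(t).
\end{equation}
Because of this identity, the imaginary part of the \emph{mean} $\EE\,G_M(i)$
also controls the fluctuations of $G_M$ and the $\ell^2$-mass of the
eigenfunctions at distant poles. Section~\ref{sec:general} turns this remark
into a convergence criterion, and Section~\ref{sec:est} computes the mean. The
theorem follows in Section~\ref{sec:main}.

\subsection{Relation to earlier works}

Localization on the complete graph was studied by Bogachev and Molchanov
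\cite{BM} and by Ossipov \cite{Oss}. The limiting spectra go back to work on
billiards with a point scatterer \cite{Seba,AS,BGS}.

The only earlier proof of the theorem that we know is the original one. It
splits $G_M$ at a growing cutoff. The inner part is treated by the limit theory
of random Herglotz--Pick functions of Aizenman and Warzel \cite{AW}. The outer
part is treated by a linearization theorem and estimates on its mean, variance
and slope. The eigenfunctions are then divided into three pieces, which are
bounded using gap estimates and the Cauchy law of the limiting function. None of
these results is used here. From \cite{ASW} we keep the formulation of the
problem, the identification of the level through a Hilbert transform, the use of
a lower bound on the slope to locate the zeros, and the use of Fatou's lemma for
the $\ell^1$-norm.

Our tools are classical: Poissonization, the coupling of Poisson processes
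through a planar one, Scheff\'e's argument \cite{Sch}, and \eqref{eq:ward},
which is the scalar case of the Ward identity for resolvents.
Lemma~\ref{lem:stab} is an elementary instance of the principle that convergence
of Herglotz--Pick functions can be read from their measures and their values at
one point \cite[Theorem~3.1]{AW}. Sodin \cite{Sod} used the continuity of their
level sets to study critical points of characteristic polynomials. Najnudel and
Nikeghbali \cite{NN} compare a stationary configuration with its periodization
by cancelling common poles, as we do for a different pair of configurations.

\section{The microscopic perspective}\label{sec:micro}

\subsection{The rescaled potential}

Fix a bounded sequence of reference energies $\En_M$, and put
\begin{equation}\label{eq:scales}
a:=\frac{\En_M}{\kappa_M},\qquad h:=\frac1{M\varrho(a)},\qquad
\Delta_M:=\kappa_Mh=\sqrt{2\pi}\,\kappa_M\,M^{(\En_M/\lambda)^2-1}.
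\end{equation}
The dependence of $a$ and $h$ on $M$ is suppressed. The unit $\Delta_M$ is the
mean spacing of the values of $\kappa_MV$ near $\En_M$. The rescaled values
\[
X_x:=\frac{\kappa_MV(x)-\En_M}{\Delta_M}=\frac{V(x)-a}{h},\qquad x=1,\dots,M,
\]
are independent, with density $f_M/M$, where
\begin{equation}\label{eq:f}
f_M(t)=\frac{\varrho(a+ht)}{\varrho(a)}=e^{-aht-h^2t^2/2}.
\end{equation}
They are almost surely distinct. We denote their set by $\omega_M$ and label its
points from the origin: $\dots<\omega_{M,0}\le0<\omega_{M,1}<\dots$.

\subsection{The secular equation}

Let
\begin{equation}\label{eq:G}
G_M(z):=\sum_{v\in\omega_M}\frac1{v-z}-c_M,\qquad c_M:=M\Delta_M>0 .
\end{equation}
This function increases from $-\infty$ to $+\infty$ between consecutive poles,
and from $-c_M$ to $+\infty$ to the left of the first pole. Hence it has exactly
one zero $u_{M,n}$ in the component of $\R\setminus\omega_M$ whose right
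endpoint is $\omega_{M,n}$.

For $E=\En_M+\Delta_Mu$ and $\psi(x)=1/(X_x-u)$, substitution in \eqref{eq:H}
gives $[(H_M-E)\psi](x)=-G_M(u)/M$ for every $x$. The $M$ zeros $u_{M,n}$ are
therefore precisely the rescaled eigenvalues of $H_M$. When the sites are
indexed by the labels of their potential values, the eigenfunctions are
\begin{equation}\label{eq:psi}
\psi_{M,n}(k)=\frac1{\omega_{M,k}-u_{M,n}},\qquad\text{and}\qquad
\|\psi_{M,n}\|_2^2=G_M'(u_{M,n}).
\end{equation}
We regard $\psi_{M,n}$ as an element of $\ell^2(\Z)$, equal to zero at the
labels $k$ which do not occur.

\section{The limiting \v{S}eba process}\label{sec:seba}

We use three textbook properties of a Poisson process with non-atomic intensity
measure $\mu$ \cite[Chapters~2 and~3]{King}. For complex variables,
$\Var Z:=\EE|Z-\EE Z|^2$.
\begin{enumerate}
\item[(P1)] For $\phi\in L^1(\mu)\cap L^2(\mu)$, the sum of $\phi$ over the
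points has mean $\int\phi\,d\mu$ and variance $\int|\phi|^2d\mu$.
\item[(P2)] If $\mu$ has finite mass $|\mu|>0$, the number of points is Poisson
with mean $|\mu|$. Given this number, the points in random order are independent
with law $\mu/|\mu|$.
\item[(P3)] Restrictions and measurable images are Poisson processes, with the
restricted or image intensity, provided that this intensity is $\sigma$-finite
and non-atomic.
\end{enumerate}

Let $\omega=\{\dots<\omega_0\le0<\omega_1<\dots\}$ be the Poisson process of
unit intensity on $\R$.

\begin{lemma}\label{lem:S}
Almost surely $\sum_{v\in\omega}w(v)<\infty$, and the limit along integers
\[
S(z):=\lim_{L\to\infty}\sum_{v\in\omega,\ |v|\le L}\frac1{v-z}
\]
exists for all $z\in\C\setminus\omega$ and satisfies
\begin{equation}\label{eq:S}
S(z)=S(i)+\sum_{v\in\omega}\frac{z-i}{(v-z)(v-i)},\qquad
S'(z)=\sum_{v\in\omega}\frac1{(v-z)^2}.
\end{equation}
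At $z=i$ the limit also holds in mean square, and $\EE\,S(i)=i\pi$.
\end{lemma}

\begin{proof}
By (P1), $\sum_{v\in\omega}w(v)$ has mean $\pi$. At $z=i$ the truncated sums
have independent increments in $L$, variances at most $\int w=\pi$, and means
$2i\arctan L\to i\pi$. They therefore converge almost surely and in mean square.
The terms of the first series in \eqref{eq:S} equal $(v-z)^{-1}-(v-i)^{-1}$ and
are $O(w(v))$, locally uniformly in $z\notin\omega$. This gives convergence for
all such $z$ and justifies termwise differentiation.
\end{proof}

By \eqref{eq:S}, $S$ increases from $-\infty$ to $+\infty$ on each gap of
$\omega$. This permits the following definition, which is that of \cite{ASW}.

\begin{definition}
For $\alpha\in\R$, let $u_n$ be the solution of $S(u)=-\alpha$ in
$(\omega_{n-1},\omega_n)$. The \emph{\v{S}eba process at level $\alpha$} is
$(\omega_n,u_n)_{n\in\Z}$. Its eigenfunctions are
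$\Psi_n(k):=1/(\omega_k-u_n)$, $k\in\Z$.
\end{definition}

The law of large numbers gives $\omega_k/k\to1$ as $|k|\to\infty$. Hence, almost
surely, for all $n$,
\begin{equation}\label{eq:norms}
0<\|\Psi_n\|_\infty<\|\Psi_n\|_2=\sqrt{S'(u_n)}<\infty,\qquad
\|\Psi_n\|_1=\infty .
\end{equation}

\section{Scaling limits from one mean value}\label{sec:general}

The Gaussian distribution plays no role in this section. The set $\omega_M$ may
consist of $M$ independent points with any density $f_M/M$, and $c_M$ in
\eqref{eq:G} may be any positive constant. Given $\alpha\in\R$, we measure the
distance to the limit by
\begin{equation}\label{eq:d}
d_M:=|G_M(i)-S(i)-\alpha|+\sum_{v\in\omega_M\triangle\omega}w(v),
\end{equation}
where $\triangle$ is the symmetric difference.

\subsection{The coupling}

\begin{lemma}\label{lem:coupling}
Suppose that, as $M\to\infty$,
\[
\textup{(a)}\ \ f_M\to1\ \text{pointwise},\qquad
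\textup{(b)}\ \ \EE\,G_M(i)\to\alpha+i\pi,\qquad
\textup{(c)}\ \ c_M^2/M\to0 .
\]
Then $\omega$ and all the $\omega_M$ can be realized on one probability space so
that $\EE\,d_M\to0$.
\end{lemma}

\begin{proof}
Since $\EE\,G_M(i)=\int gf_M-c_M$, the imaginary part of (b) says that
$\int wf_M\to\pi=\int w$. With (a) and dominated convergence, this gives
\begin{equation}\label{eq:eta}
\eta_M:=\int w\,|f_M-1|=\int w\,(f_M-1)+2\int w\,(1-f_M)_+\longrightarrow0 .
\end{equation}

\emph{Changing the intensity.} Take a Poisson process of unit intensity in the
half-plane $\{(t,y):y>0\}$. Let $\omega$ consist of the $t$-coordinates of its
points with $y\le1$, and $\widetilde\omega_M$ of those with $y\le f_M(t)$. By
(P3) these are Poisson processes with intensities $1$ and $f_M$. They differ
only through the points between the two graphs. In
\[
Z_M:=\sum_{v\in\widetilde\omega_M}g(v)-S(i)
\]
each such point contributes $\pm g(t)$, and the common points cancel. By (P1)
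and \eqref{eq:ward},
\begin{equation}\label{eq:step1}
\Var Z_M=\EE\sum_{v\in\widetilde\omega_M\triangle\omega}w(v)=\eta_M,\qquad
\EE Z_M=\int gf_M-i\pi .
\end{equation}
For $Z_M$, one applies (P1) on $|t|\le L$ and passes to the mean square limit of
Lemma~\ref{lem:S}.

\emph{Fixing the number of points.} The size $N$ of $\widetilde\omega_M$ is
Poisson with mean $M$, so $\EE(N-M)^2=M$ and $\EE|N-M|\le\sqrt M$. List its
points in random order, and continue the list with independent samples of
density $f_M/M$. By (P2) this produces an i.i.d.\ sequence $X_1,X_2,\dots$ which
is independent of $N$. Thus $\omega_M:=\{X_1,\dots,X_M\}$ has the required law,
and
\begin{equation}\label{eq:step2a}
\EE\sum_{v\in\omega_M\triangle\widetilde\omega_M}w(v)
=\EE|N-M|\;\EE\,w(X_1)\le\frac1{\sqrt M}\int wf_M\longrightarrow0 .
\end{equation}
Given $N$, the difference $Y_M:=\sum_{j\le M}g(X_j)-\sum_{j\le N}g(X_j)$ is, up
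to sign, a sum of $|N-M|$ independent copies of $g(X_1)$. Hence
\begin{equation}\label{eq:step2b}
\begin{split}
\EE|Y_M|^2&\le\EE|N-M|\;\EE\,w(X_1)+\EE(N-M)^2\,|\EE\,g(X_1)|^2\\
&\le\frac1{\sqrt M}\int wf_M+\frac{|c_M+\EE\,G_M(i)|^2}{M}\longrightarrow0
\end{split}
\end{equation}
by (b) and (c). Finally,
\[
G_M(i)-S(i)-\alpha=Y_M+(Z_M-\EE Z_M)+(\EE\,G_M(i)-\alpha-i\pi).
\]
By \eqref{eq:eta}--\eqref{eq:step2b} and (b), both terms of \eqref{eq:d} tend to
zero in the mean.
\end{proof}

\subsection{Convergence of eigenvalues and eigenfunctions}

The next statement is deterministic. It concerns any realization of $\omega$ for
which the almost sure assertions of Section~\ref{sec:seba} hold.

\begin{lemma}\label{lem:stab}
Along any sequence with $d_M\to0$, and for every $n\in\Z$, eventually
$\omega_{M,n}=\omega_n$. Moreover,
\begin{equation}\label{eq:conv}
u_{M,n}\to u_n,\qquad\|\psi_{M,n}-\Psi_n\|_2\to0,\qquad
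\|\psi_{M,n}\|_1\to\infty .
\end{equation}
\end{lemma}

\begin{proof}
Choose $R\ge1$ so that $I:=(\omega_{n-1},\omega_n)\subset[-R,R]$. Once
$d_M<w(2R)$, the sets $\omega_M$ and $\omega$ coincide in $[-2R,2R]$, and so do
their labels there. In particular $\omega_{M,n}=\omega_n$ and $u_{M,n}\in I$.

The identities \eqref{eq:S} also hold with $(G_M,\omega_M)$ in place of
$(S,\omega)$. On subtracting the two versions, only poles
$v\in\omega_M\triangle\omega$ remain, and these have $|v|>2R$. For such $v$ and
for $u\in I$, we have $|v-i|\le\frac32|v|\le3|v-u|$ and $|u-i|\le2R$. Therefore
\begin{equation}\label{eq:unif}
|G_M(u)-S(u)-\alpha|\le6R\,d_M,\qquad|G_M'(u)-S'(u)|\le9\,d_M\qquad(u\in I).
\end{equation}
At $u=u_{M,n}$ the first bound reads $|S(u_{M,n})-S(u_n)|\le6R\,d_M$. Since
$S'\ge(2R)^{-2}$ on $I$, it follows that $u_{M,n}\to u_n$. The second bound then
gives
\[
\|\psi_{M,n}\|_2^2=G_M'(u_{M,n})\longrightarrow S'(u_n)=\|\Psi_n\|_2^2 .
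\]
Also $\psi_{M,n}(k)\to\Psi_n(k)$ for each $k$, because eventually
$\omega_{M,k}=\omega_k$. In $\ell^2$, convergence of the coordinates and of the
norms implies norm convergence. The last claim follows from Fatou's lemma and
\eqref{eq:norms}.
\end{proof}

\section{Gaussian estimates}\label{sec:est}

\subsection{The Stieltjes transform of the density}

For $\Im z>0$ let $m(z):=\int\varrho(v)(v-z)^{-1}dv$.

\begin{lemma}\label{lem:m}
The function $m$ has an entire extension. For $\Im z\ge0$ it satisfies
\begin{equation}\label{eq:m}
1+z\,m(z)=-m'(z),\qquad|m'(z)|\le\frac C{1+|z|^2},
\end{equation}
with an absolute constant $C$. Furthermore, $x^2m'(x)\to1$ as $x\to\pm\infty$.
\end{lemma}

\begin{proof}
Put $\gamma(s)=e^{-s^2/2}$. Inserting $(v-z)^{-1}=i\int_0^\infty e^{i(z-v)s}ds$,
and using $\gamma'=-s\gamma$, we get
\[
m(z)=i\int_0^\infty\gamma(s)e^{izs}ds,\qquad
m'(z)=\int_0^\infty\gamma'(s)e^{izs}ds .
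\]
Both integrals are entire. One integration by parts in the second gives the
identity in \eqref{eq:m}. Two in the opposite direction, with $\gamma'(0)=0$ and
$\gamma''(0)=-1$, give
\[
z^2m'(z)=1-\int_0^\infty\gamma'''(s)e^{izs}ds .
\]
Thus $m'(z)$ and $z^2m'(z)$ are bounded for $\Im z\ge0$. The limit follows from
the Riemann--Lebesgue lemma.
\end{proof}

On the real line, the Sokhotski--Plemelj formula gives $\Im m=\pi\varrho$ and
\begin{equation}\label{eq:hilb}
\widehat\varrho_M(E):=\mathrm{p.v.}\!\int\frac{\varrho(v)\,dv}{\kappa_Mv-E}
=\frac1{\kappa_M}\Re m\Big(\frac E{\kappa_M}\Big).
\end{equation}
By Lemma~\ref{lem:m}, uniformly for $E\in[-2,-\frac12]$,
\begin{equation}\label{eq:near}
1+E\,\widehat\varrho_M(E)=O(\kappa_M^2),\qquad
\widehat\varrho_M^{\,\prime}(E)\to E^{-2}.
\end{equation}
For large $M$ the equation $\widehat\varrho_M(E)=1$ therefore has exactly one
solution $\widehat\En_M$ in this interval, and
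\begin{equation}\label{eq:centre}
\widehat\En_M=-1+O(\kappa_M^2).
\end{equation}
This is the energy denoted by $\widehat\En_M^{(-1)}$ in \cite{ASW}.

\subsection{The mean of $G_M(i)$}

Two numbers determine whether the coupling applies:
\begin{equation}\label{eq:params}
\alpha_M:=M\Delta_M\big(\widehat\varrho_M(\En_M)-1\big),\qquad
\theta_M:=\frac{Mh^2}{1+a^2}=\frac{2\pi\,e^{a^2}}{M(1+a^2)} .
\end{equation}

\begin{lemma}\label{lem:mean}
If $\En_M$ is bounded, $\alpha_M\to\alpha\in\R$ and $\theta_M\to0$, then
conditions \textup{(a)--(c)} of Lemma~\ref{lem:coupling} hold.
\end{lemma}

\begin{proof}
Since $a^2=O(\ln M)$, we have $(1+a^2)h^2=\theta_M(1+a^2)^2/M\to0$. By
\eqref{eq:f} this gives (a). For (b), the bound on $m'$ and the relation
$Mh\varrho(a)=1$ yield
\[
\EE\,G_M(i)=Mh\,m(a+ih)-c_M=Mh\,m(a)-c_M+O(\theta_M)
=\alpha_M+i\pi+O(\theta_M).
\]
For (c), note that $c_M^2/M=(\kappa_M^2+\En_M^2)\,\theta_M$.
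\end{proof}

\section{The main result}\label{sec:main}

At finite $M$ only $M$ labels occur. Probabilities concerning $\psi_{M,n}$ are
understood as conditional on the occurrence of the label $n$, for those $M$ at
which it can occur. The proof shows that this event has probability tending to
one, so the convention matters only for small $M$.

\begin{theorem}[Semi-delocalization]\label{thm:main}
Assume one of the following:
\begin{enumerate}
\item[(i)] $\lambda>0$ and $\En_M=O(\kappa_M^2)$, in which case set $\alpha=0$;
\item[(ii)] $\lambda\ge\sqrt2$, $\En_M\to-1$ and
$M\Delta_M(\En_M-\widehat\En_M)\to\alpha\in\R$.
\end{enumerate}
Then:
\begin{enumerate}
\item[1.] The point processes $(\omega_{M,n})$ and $(u_{M,n})$ converge jointly
in distribution, in the vague topology, to the \v{S}eba process at level
$\alpha$.
\item[2.] For each $n\in\Z$, the eigenfunction $\psi_{M,n}$ converges in
distribution to $\Psi_n$ in $\ell^2(\Z)$. Moreover:
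\begin{enumerate}
\item[a.] for every $\varepsilon>0$ there is $\delta>0$ such that, for all
$M\ge2$,
\begin{equation}\label{eq:l2}
\PP\Big(1+\delta<\frac{\|\psi_{M,n}\|_2}{\|\psi_{M,n}\|_\infty}
<\frac1\delta\Big)>1-\varepsilon;
\end{equation}
\item[b.] for every $b<\infty$,
\begin{equation}\label{eq:l1}
\lim_{M\to\infty}
\PP\Big(\frac{\|\psi_{M,n}\|_1}{\|\psi_{M,n}\|_\infty}>b\Big)=1 .
\end{equation}
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
We first check that $\alpha_M\to\alpha$ and $\theta_M\to0$. In case (i) we have
$a\to0$. Hence $\theta_M=O(1/M)$, and
$\alpha_M=(\Re m(a)-\kappa_M)/\varrho(a)\to0$ because $\Re m(0)=0$.

In case (ii), the mean value theorem and \eqref{eq:near} give
\[
\alpha_M=M\Delta_M(\En_M-\widehat\En_M)(1+o(1))\longrightarrow\alpha .
\]
By \eqref{eq:scales}, $M\Delta_M$ grows at least as a positive power of $M$. The
hypothesis and \eqref{eq:centre} thus imply $\En_M=-1+O(\kappa_M^2)$, so that
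$a^2=\kappa_M^{-2}+O(1)$. Consequently
\begin{equation}\label{eq:theta}
\theta_M\asymp\kappa_M^2\,M^{2/\lambda^2-1},
\end{equation}
which tends to zero for $\lambda\ge\sqrt2$.

By Lemmas~\ref{lem:mean} and~\ref{lem:coupling} we may now work in a coupling
with $\EE\,d_M\to0$. Every subsequence has a further subsequence along which
$d_M\to0$ almost surely, and there Lemma~\ref{lem:stab} applies. Hence, for each
$n$, with probability tending to one the label $n$ occurs and
$\omega_{M,n}=\omega_n$. Likewise, the three limits \eqref{eq:conv} hold in
probability.

\emph{1.} The support of a test function $\phi\in C_c(\R)$ lies in
$(\omega_{-K},\omega_K)$ with probability tending to one as $K\to\infty$. If it
does, and $\omega_{M,\pm K}=\omega_{\pm K}$, then by interlacing only labels
$|n|\le K$ contribute to $\sum_n\phi(\omega_{M,n})$ and $\sum_n\phi(u_{M,n})$.
These sums therefore converge in probability to $\sum_n\phi(\omega_n)$ and
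$\sum_n\phi(u_n)$, which proves the claim.

\emph{2.} Convergence in $\ell^2$ is part of \eqref{eq:conv}. It implies that
$\|\psi_{M,n}\|_\infty\to\|\Psi_n\|_\infty\in(0,\infty)$ in probability.
Together with $\|\psi_{M,n}\|_1\to\infty$, this proves \eqref{eq:l1}. The ratio
in \eqref{eq:l2} converges in probability to $\|\Psi_n\|_2/\|\Psi_n\|_\infty$,
which lies in $(1,\infty)$ by \eqref{eq:norms}. So \eqref{eq:l2} holds for some
$\delta>0$ and all large $M$. For each of the finitely many other $M$, the ratio
lies in $(1,\sqrt M]$, since $\psi_{M,n}$ has $M\ge2$ nonzero entries.
Decreasing $\delta$ covers these $M$ as well.
\end{proof}

\section{Discussion}

\subsection{The threshold $\lambda=\sqrt2$}

The restriction on $\lambda$ enters only through \eqref{eq:theta}. Near the
energy $-1$ one has $\theta_M\sim M\Delta_M^2$. This can be read as the squared
$\ell^2$-norm of $\psi_{M,n}$ on the typical sites, where $\kappa_MV\approx0$
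and so $\psi_{M,n}\approx\Delta_M$. At $\lambda=\sqrt2$ it still vanishes, at
the rate $1/\ln M$, which puts the endpoint on the semi-delocalized side. For
$\lambda<\sqrt2$ it diverges. That regime, and localization away from the two
bands, are the subject of \cite[Theorems~6.3 and~6.4]{ASW}, which we have not
revisited.

\subsection{Other levels in the central band}

The proof used (i) and (ii) only to obtain the hypotheses of
Lemma~\ref{lem:mean}. These also hold whenever $\En_M/\kappa_M\to a_0\in\R$. By
\eqref{eq:m} we have $(\Re m/\varrho)'=-1/\varrho$ on $\R$, so the level is then
\[
\alpha=\frac{\Re m(a_0)}{\varrho(a_0)}=-\sqrt{2\pi}\int_0^{a_0}e^{s^2/2}\,ds .
\]
Thus, for every $\lambda>0$, the conclusions of Theorem~\ref{thm:main} extend to
energies of order $\kappa_M$, and every real level $\alpha$ occurs there.

\begin{thebibliography}{99}

\bibitem{ASW} M.~Aizenman, M.~Shamis, S.~Warzel,
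\emph{Resonances and partial delocalization on the complete graph},
Ann. Henri Poincar\'e \textbf{16} (2015), 1969--2003. Theorem numbers refer to
arXiv:1405.3951, version dated 15 May 2014.

\bibitem{AW} M.~Aizenman, S.~Warzel,
\emph{On the ubiquity of the Cauchy distribution in spectral problems},
Probab. Theory Related Fields \textbf{163} (2015), 61--87.

\bibitem{AS} S.~Albeverio, P.~\v{S}eba,
\emph{Wave chaos in quantum systems with point interaction},
J. Stat. Phys. \textbf{64} (1991), 369--383.

\bibitem{BM} L.~V.~Bogachev, S.~A.~Molchanov,
\emph{Mean-field models in the theory of random media.~I},
Theoret. Math. Phys. \textbf{81} (1989), 1207--1214.

\bibitem{BGS} E.~Bogomolny, U.~Gerland, C.~Schmit,
\emph{Singular statistics}, Phys. Rev. E \textbf{63} (2001), 036206.

\bibitem{King} J.~F.~C.~Kingman, \emph{Poisson Processes},
Oxford University Press, 1993.

\bibitem{NN} J.~Najnudel, A.~Nikeghbali,
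\emph{Cauchy laws for zeta logarithmic derivatives and stationary Stieltjes
transforms}, arXiv:2609.15862.

\bibitem{Oss} A.~Ossipov, \emph{Anderson localization on a simplex},
J. Phys. A \textbf{46} (2013), 105001.

\bibitem{Sch} H.~Scheff\'e,
\emph{A useful convergence theorem for probability distributions},
Ann. Math. Statist. \textbf{18} (1947), 434--438.

\bibitem{Seba} P.~\v{S}eba, \emph{Wave chaos in singular quantum billiard},
Phys. Rev. Lett. \textbf{64} (1990), 1855--1858.

\bibitem{Sod} S.~Sodin,
\emph{On the critical points of random matrix characteristic polynomials and of
the Riemann $\xi$-function}, arXiv:1611.10037.

\end{thebibliography}

\end{document}
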